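\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Extremal functions for the endpoint unit distance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $d\ge 2$, the quadratic form of the spherical mean operator attains its supremum on the unit sphere of the endpoint space $L^{(d+1)/d}(\R^d)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, let $\sigma$ be the uniform probability measure on $S^{d-1}$, and put
$$
Tf(y)=\int_{S^{d-1}}f(y+\omega)\,d\sigma(\omega),\qquad p=\frac{d+1}{d},\qquad q=d+1 .
$$
The classical inequality of Strichartz \cite{Str} and Littman \cite{Lit} says that $N:=\|T\|_{L^p\to L^q}$ is finite. In particular the unit distance energy
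$$
E(f)=\int_{\R^d}\int_{S^{d-1}}f(y)f(y+\omega)\,d\sigma(\omega)\,dy=\int_{\R^d} f\,Tf
$$
satisfies
\begin{equation}\label{main}
E(f)\le M\|f\|_p^2 ,
\end{equation}
where $M$ denotes the best constant. This is a Hardy--Littlewood--Sobolev inequality with the singularity spread over a sphere. The exponent $p$ cannot be lowered, and compactness is lost there: the functions
$$
\delta^{-d/p}\one_{\{|x|<\delta\}}+\delta^{-1/p}\one_{\{||x|-1|<\delta\}}
$$
tend weakly to $0$ in $L^p$ as $\delta\to0$, while their energies stay away from $0$.

For Riesz kernels, extremal functions were found by Lieb \cite{Lieb}. For the paraboloid in place of the sphere, Christ proved that the endpoint operator norm is attained \cite{C2} and identified the extremals \cite{C3}; see also Drouot \cite{Dr}. These works rely on large symmetry groups, which the sphere does not have. For the sphere, Stovall \cite{Sto} described the pairs of sets that are extremal up to a constant factor, following Christ's work \cite{C1} on the paraboloid. Tautges \cite{Ta} proved that extremals exist for convolution with compactly supported probability measures having Fourier decay, but only at non-endpoint exponents. At the endpoint there are two existence questions. They are distinct because $\widehat\sigma$ changes sign.

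\medskip
{\it\noindent (I): Is the best constant $M$ in \eqref{main} attained?}

\medskip
{\it\noindent (II): Is the operator norm $N$ attained?}
\medskip

This note answers (I) in all dimensions. We know of no earlier answer in any dimension. Question (II) is not settled here, although we obtain an explicit bound for $N$; see the final remark.

Write $|S^d|$ for the area of the unit sphere of $\R^{d+1}$, and let
$$
\kappa=\frac2p-1=\frac{d-1}{d+1},\qquad \Lambda=|S^d|^{-\kappa},\qquad
O=\{f\in L^p(\R^d): f\ge0,\ \|f\|_p=1\}.
$$
Since $E(f)\le E(|f|)$, we have $M=\sup_O E$.

\begin{theorem}\label{th}
Let $d\ge2$. Every sequence $f_n\in O$ with $E(f_n)\to M$ has a subsequence which, after translations, converges in $L^p(\R^d)$. In particular $M$ is attained. Every maximizer $f\in O$ is smooth, bounded and strictly positive, and solves $Tf=Mf^{1/d}$. Moreover
$$
2^{-\kappa}\Lambda<M\le N\le\Lambda .
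$$
\end{theorem}

A maximizing sequence might concentrate on many points and spheres at once, for instance on the vertices of a unit simplex. We show that any such concentration splits into pieces made of two parts, with interaction only between the parts. This costs the factor $2^{-\kappa}$. An inequality of Busemann gives $N\le\Lambda$, and a Gaussian has energy above $2^{-\kappa}\Lambda$. So concentration is impossible.

Excluding concentration by a strict inequality is a familiar scheme (\cite{BN}, \cite{Lions}). The factor $2^{-\kappa}$ is analogous to the one in Aubin's inequalities for balanced functions \cite{Au}. Two-point concentration also governs the existence problem for Fourier restriction to the sphere (\cite{CS}, \cite{FLS}).

\section{Proof of the theorem}

All functions are real and Borel, and we pass to subsequences without changing notation. Unless stated otherwise, $C$ depends only on $d$.

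Fix $\phi\in C_c^\infty(B_1)$ with $1-\widehat\phi(\xi)=O(|\xi|^d)$, and let $\sigma_\rho=\sigma*(\rho^{-d}\phi(\cdot/\rho))$. Since $|\widehat\sigma(\xi)|\le C|\xi|^{-(d-1)/2}$, for $0<\rho<1/2$ we have
\begin{equation}\label{moll}
|\sigma_\rho(x)|\le C\rho^{-1}\one_{\{||x|-1|\le\rho\}},\qquad
\|\widehat\sigma-\widehat\sigma_\rho\|_\infty\le C\rho^{(d-1)/2}.
\end{equation}
By interpolation, convolution with $\sigma_\rho$ tends to $T$ in operator norm on $L^r$ for every $1<r<\infty$. In particular $T:L^p\to L^p_{loc}$ is compact.

Let $f_n\in O$ with $E(f_n)\to M$, and let $\mu_n=f_n^p\,dx$. Cut $\R^d$ into cubes $Q$ of side $\ell>d$ by a uniformly translated grid. Two points at distance $1$ are separated with probability at most $d/\ell$. Averaging over the grids gives
$$
\Big(1-\frac d\ell\Big)E(f_n)\le \mathbb E\sum_Q E(f_n\one_Q)\le M\,\mathbb E\sum_Q\mu_n(Q)^{1+\kappa}\le M\sup_Q\mu_n(Q)^\kappa ,
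$$
where the supremum is over all translates of $[0,\ell)^d$. Thus $\liminf_n\sup_Q\mu_n(Q)\to1$ as $\ell\to\infty$. After translations, one fixed cube has $\mu_n$-mass greater than $1/2$ for all large $n$. Any other cube of mass greater than $1/2$ meets it, so $(\mu_n)$ is tight.

The functional $M\|f\|_p^2-E(f)$ is nonnegative on $L^p$ and tends to $0$ along $f_n$. Its derivative is uniformly continuous on bounded sets, so the derivative also tends to $0$ along $f_n$. That is,
$$
\|Tf_n-Mf_n^{1/d}\|_q\to0 .
$$
We may assume that $f_n\rightharpoonup f$ in $L^p$ and $Tf_n\to Tf$ almost everywhere. Along a subsequence, $f_n\to(Tf/M)^d$ almost everywhere, whence
\begin{equation}\label{EL}
Tf=Mf^{1/d}.
\end{equation}
It follows that $M\|f\|_p^p=E(f)\le M\|f\|_p^2$. As $p<2$ and $\|f\|_p\le1$, either $f=0$ or $\|f\|_p=1$. In the second case $f_n\to f$ strongly, which is the desired conclusion.

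\medskip
Suppose therefore that $f=0$. We will show that $M\le2^{-\kappa}\Lambda$, and then contradict this.

We start from Busemann's random simplex inequality (\cite{Bu}; for nonconvex sets see \cite{Pf}, \cite{Ga}): {\it among bounded Borel sets $A\subset\R^d$ of given volume, the ball centered at the origin minimizes}
$$
\int_{A^d}|\det(z_1,\dots,z_d)|\,dz_1\cdots dz_d .
$$
For $h\ge0$ on $S^{d-1}$ define
$$
D(h)=\frac1{b_d}\int_{(S^{d-1})^d}\prod_{i=1}^dh(\omega_i)^p\,|\det(\omega_1,\dots,\omega_d)|\,d\sigma^{\otimes d},
$$
with $b_d$ chosen so that $D(1)=1$. Apply Busemann's inequality to $A=\{r\omega: r\ge0,\ r^d\le h(\omega)\}$ and use polar coordinates. For bounded $h$, and then by monotone convergence for all $h\ge 0$, we obtain
\begin{equation}\label{bus}
\Big(\int h\,d\sigma\Big)^q\le D(h).
\end{equation}

For $0\le g\in L^p(\R^d)$ let $D_g(y)=D(g(y+\cdot))$. Let $D_g^\eta(y)$ be the same integral restricted to $|\omega_1-\omega_2|\le2\eta$. The change of variables in the next proof is of the kind used in \cite{Ob} and \cite{C1}.

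\begin{lemma}\label{area}
If $g\ge0$ and $\|g\|_p\le1$, then
$$
\int_{\R^d}D_g\le\Lambda^q,\qquad
\int_{\R^d}D_g^\eta\le\Lambda^q\iint_{|x-x'|\le2\eta}g(x)^pg(x')^p\,dx\,dx' .
$$
Consequently $N\le\Lambda$.
\end{lemma}

\begin{proof}
Consider the map $(y,\omega_1,\dots,\omega_d)\mapsto(x_1,\dots,x_d)$, where $x_i=y+\omega_i$. The component of $dx_i$ along $\omega_i$ is $\omega_i\cdot dy$. Hence the Jacobian, with respect to unnormalized surface measure, is $|\det(\omega_1,\dots,\omega_d)|$. Where it is nonzero the $x_i$ are affinely independent, so at most two points $y$ are at distance $1$ from all of them. The area formula gives both estimates with the constant $2/(b_d|S^{d-1}|^d)$.

To find $b_d$, take $d$ independent standard Gaussian vectors. Each has mean length $\sqrt2\,\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$. By Gram--Schmidt, their determinant has mean absolute value $2^{d/2}\Gamma(\frac{d+1}2)/\sqrt\pi$. Lengths and directions are independent, so
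$$
b_d=\frac{\Gamma(\frac{d+1}2)}{\sqrt\pi}\Big(\frac{\Gamma(\frac d2)}{\Gamma(\frac{d+1}2)}\Big)^d,
\qquad \frac{2}{b_d|S^{d-1}|^d}=|S^d|^{1-d}=\Lambda^q .
$$
Finally, $(Tg)^q\le D_g$ by \eqref{bus}.
\end{proof}

We also need to know which directions contribute to \eqref{bus}. For $L\in SL_d(\R)$ let $d\gamma_L=|L\omega|^{-d}d\sigma$. This is the law of the direction of a uniform point of the ellipsoid $L^{-1}B_1$. Equivalently, it is the law of $L^{-1}\theta/|L^{-1}\theta|$ when $\theta$ has law $\sigma$. For any function $h\ge0$ and any integer $a$, write $h^{(a)}=h\one_{\{2^a\le h<2^{a+1}\}}$.

\begin{lemma}\label{pos}
Let $0\le h\in L^p(\sigma)$. There is $L\in SL_d(\R)$ such that, for all Borel sets $U\subset S^{d-1}$,
\begin{equation}\label{dir}
\Big(\int_Uh\,d\sigma\Big)^q\le C\,D(h)\,\gamma_L(U).
\end{equation}
Moreover, for each $\epsilon>0$ there is $C_\epsilon$, depending only on $\epsilon$ and $d$, such that
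\begin{equation}\label{lev}
\int h\,d\sigma\le\epsilon D(h)^{1/q}+C_\epsilon\sup_a\int h^{(a)}d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $h\ne0$. We choose $L$ as in Lewis \cite{Le}. The expression $\int h^p|L\omega|\,d\sigma$ is a norm on matrices, so it attains its minimum $H$ over $SL_d(\R)$ at some $L$. Let $\nu$ be the image of $h^p\sigma$ under $L$. The first variation gives
$$
\int\frac{z\otimes z}{|z|}\,d\nu(z)=\frac Hd\,I .
$$
Thus $\int|z\cdot e|\,d\nu\ge H/d$ for every unit vector $e$, and so $\int\dist(z,V)\,d\nu\ge H/d$ for every proper subspace $V$. Now $|\det(z_1,\dots,z_d)|$ is the product of the distances from $z_i$ to the span of $z_1,\dots,z_{i-1}$. Integrating in $z_d,\dots,z_1$ yields $b_dD(h)\ge(H/d)^d$. Hence $J:=H^{1/p}\le CD(h)^{1/q}$. Since $q/p=d$, H\"older's inequality gives
$$
\int_Uh\,d\sigma\le J\,\gamma_L(U)^{1/q},
$$
which proves \eqref{dir}.

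For \eqref{lev}, put $w=|L\omega|$ and $w_0=\min w$, and let $R>1$. We discard three sets.
\begin{itemize}
\item There is a unit vector $e$ with $|L^{-1}\theta|\ge|\theta\cdot e|/w_0$ for all $\theta$. So $\{w>Rw_0\}$ contributes at most $J\,\sigma(\{|\theta\cdot e|<1/R\})^{1/q}$ to $\int h\,d\sigma$.
\item The set $\{h<Jw^{-d}/R\}$ contributes at most $J/R$.
\item On $\{h>RJw^{-d}\}$ we have $h\le(RJ)^{-1/d}h^pw$. This set contributes at most $JR^{-1/d}$.
\end{itemize}
For $R=R(\epsilon,d)$ large, the total is at most $\epsilon D(h)^{1/q}$. On the remaining set $h$ varies by a factor of at most $R^{d+2}$, so it meets a bounded number of dyadic levels.
\end{proof}

Let $g\ge0$ and $\|g\|_p\le1$. From \eqref{lev}, Lemma \ref{area} and the bound $\sup_a(Tg^{(a)})^q\le\sum_a(Tg^{(a)})^q$, we get
\begin{equation}\label{ref}
\|Tg\|_q\le\epsilon\Lambda+C_\epsilon N\sup_a\|g^{(a)}\|_p^{1-p/q}.
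\end{equation}
Refinements of this type go back to \cite{C1}.

\begin{lemma}\label{lim}
Every sequence $\gamma_{L_n}$ has a subsequence converging weakly to a probability measure $\gamma$ of one of the following two kinds:
\begin{itemize}
\item[(a)] $\gamma=\frac12(\delta_e+\delta_{-e})$ for a unit vector $e$;
\item[(b)] $\gamma$ is absolutely continuous on a great sphere of dimension at least $1$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $L_n^{-1}/\|L_n^{-1}\|\to P\ne0$. Let $X$ be a standard Gaussian vector. Then $PX\ne0$ almost surely, so $\gamma_{L_n}$ tends to the law of $PX/|PX|$. This is of kind (a) if $P$ has rank one, and of kind (b) otherwise.
\end{proof}

We return to the sequence $f_n$. On $\Sigma=\{(x,y):|x-y|=1\}$ define symmetric measures $\pi_n$ by
$$
\int\Phi\,d\pi_n=\iint\Phi(y+\omega,y)f_n(y+\omega)f_n(y)\,d\sigma(\omega)\,dy .
$$
They are tight, because $\pi_n(A\times\R^d)\le N\mu_n(A)^{1/p}$. So we may assume that $\mu_n\to\mu$ and $\pi_n\to\pi$ against bounded continuous functions. Here $\mu$ has mass $1$ and $\pi$ has mass $M$. For a unit vector $e$ let
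$$
K(e,\eta)=\{\omega\in S^{d-1}:\ |\omega-e|<\eta\ \text{ or }\ |\omega+e|<\eta\}.
$$

The next lemma is related to the description of quasi-extremals in \cite{Sto}. We prove it directly.

\begin{lemma}\label{atom}
For $\pi$-almost every $(x,y)$, at least one of $x,y$ is an atom of $\mu$.
\end{lemma}

\begin{proof}
Let $A$ be a compact set containing no atom of $\mu$. By a diagonal argument, we can choose $r_n\to0$ so slowly that $g_n=f_n\one_{\{\dist(\cdot,A)<r_n\}}$ satisfies
\begin{equation}\label{loc}
\begin{gathered}
g_n^p\,dx\to\mu|_A,\qquad \liminf E(g_n)\ge\pi(A\times A),\\
\liminf\int f_n\,Tg_n\ge\pi(A\times\R^d).
\end{gathered}
\end{equation}
Since $f_n\ge0$ and $f_n\rightharpoonup0$, we also have $\|g_n\|_1\to0$. Call a $(d-1)$-dimensional sphere {\it small} if its radius is less than $1$.

\smallskip
{\it Step 1. If $A$ lies on a small sphere $\Gamma$, then $\pi(A\times\R^d)=0$.}

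Fix $\eta>0$ and let $V_n(y)=\{\omega:\dist(y+\omega,\Gamma)\le r_n\}$. We claim that
$$
\epsilon_n:=\sup_{y,L}\ \inf_e\ \gamma_L\big(V_n(y)\setminus K(e,\eta)\big)\to0 .
$$
If not, the infimum stays away from $0$ along some sequence $(y_n,L_n)$. The $y_n$ are bounded, so we may assume $y_n\to y$ and $\gamma_{L_n}\to\gamma$ as in Lemma \ref{lim}. In case (a), $\gamma_{L_n}(K(e,\eta))\to1$, a contradiction. In case (b),
$$
\limsup\gamma_{L_n}(V_n(y_n))\le\gamma(\{\omega:y+\omega\in\Gamma\}).
$$
For unit vectors $\omega$, the condition $y+\omega\in\Gamma$ is an affine equation. It cannot hold at both $\omega$ and $-\omega$, since $\Gamma$ is small. So it defines a null subset of any great sphere of dimension at least $1$, again a contradiction. The claim follows.

The function $g_n(y+\cdot)$ vanishes outside $V_n(y)$. Apply \eqref{dir} outside $K(e,\eta)$, and \eqref{bus} on each of the two caps forming $K(e,\eta)$. Taking the infimum over $e$, we find for almost every $y$ that
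$$
Tg_n(y)\le\big(C\epsilon_nD_{g_n}(y)\big)^{1/q}+2D^\eta_{g_n}(y)^{1/q}.
$$
By Lemma \ref{area},
$$
\limsup\|Tg_n\|_q^q\le C\,(\mu|_A\otimes\mu|_A)(\{|x-x'|\le2\eta\}).
$$
The right side tends to $0$ with $\eta$, because $\mu|_A$ has no atoms. Now \eqref{loc} finishes Step 1.

\smallskip
{\it Step 2. If $(\mu|_A\otimes\mu|_A)(\Sigma)=0$, then $\pi(A\times A)=0$.}

Suppose that $E(g_n)\ge c>0$. Write $g_n=g_n'+g_n''$, where $g_n'$ is the sum of the levels with $\|g_n^{(a)}\|_p\ge\delta$. By \eqref{ref}, we can fix $\delta>0$ so that $\|Tg_n''\|_q\le c/4$ for all $n$. Then $E(g_n')\ge c/2$, and $g'_n$ has at most $\delta^{-p}$ levels. So there are two of them, $u_n=g_n^{(a_n)}$ and $v_n=g_n^{(b_n)}$, possibly equal, with
$$
\int u_n\,Tv_n\ge c':=c\,\delta^{2p}/2 .
$$
From $\delta^p\le\|u_n\|_p^p\le2^{(a_n+1)/d}\|g_n\|_1$ we see that $a_n\to\infty$, and likewise $b_n\to\infty$. Moreover
$$
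u_n\le2^{-a_n/d}g_n^p,\qquad \|u_n\|_2^2\le2^{(a_n+1)(d-1)/d},
$$
and similarly for $v_n$. Fix $t>0$ and apply \eqref{moll} with $\rho_n=t\,2^{-(a_n+b_n)/d}\to0$. This gives
$$
c'\le\frac Ct\iint_{||x-y|-1|\le\rho_n}g_n(x)^pg_n(y)^p\,dx\,dy+Ct^{(d-1)/2}.
$$
By \eqref{loc} and the hypothesis, the double integral tends to $0$. For small $t$ this is a contradiction, which proves Step 2.

\smallskip
{\it Step 3.} Choose a countable union $W$ of small spheres with $\mu(W)$ as large as possible. Let $G$ be the set of points outside $W$ that are not atoms of $\mu$. Then $\mu|_G$ vanishes on every small sphere. The intersection of two distinct unit spheres lies on a small sphere. Hence only countably many unit spheres have positive $\mu|_G$-measure, and their centers form a $\mu|_G$-null set. By Fubini's theorem, $(\mu|_G\otimes\mu|_G)(\Sigma)=0$.

Step 2 and inner regularity now give $\pi(G\times G)=0$. By Step 1, inner regularity and symmetry, $\pi$ also vanishes on the pairs with a coordinate in $W$ that is not an atom. This proves the lemma.
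\end{proof}

We can now bound the energy of the concentrating sequence.

\begin{lemma}\label{level}
If $f_n\rightharpoonup0$, then $M\le2^{-\kappa}N$.
\end{lemma}

\begin{proof}
For any $g\ge0$ and any Borel set $A$,
\begin{equation}\label{two}
2\int g\one_A\,T(g\one_{A^c})\le2N\|g\one_A\|_p\|g\one_{A^c}\|_p\le2^{-\kappa}N\|g\|_p^2 .
\end{equation}
We will split $f_n$ into pieces whose energy is almost entirely of this form.

Fix $\epsilon>0$. By Lemma \ref{atom} there is a finite set $Z$ with $\pi(Z^c\times Z^c)<\epsilon$. Let $\pm e_1,\dots,\pm e_m$ be the distinct unit vectors in $Z-Z$; possibly $m=0$. Choose $\tau\in(0,1)$ so small that the sets $K(e_j,\tau)$ are disjoint and
$$
\pi\big(\{(x,y):0<\dist(x-y,\{\pm e_1,\dots,\pm e_m\})\le\tau\}\big)<\epsilon .
$$
For $0<\eta<\tau$ put
$$
U_0=S^{d-1}\setminus\bigcup_{j=1}^mK(e_j,\tau),\qquad U_j=K(e_j,\eta)\quad(1\le j\le m).
$$
Define $T_j$ and $E_j$ like $T$ and $E$, with $\sigma$ restricted to $U_j$. Each $T_j$ is symmetric, since $U_j=-U_j$. The omitted directions lie in the closed set where $\eta\le\dist(\omega,\{\pm e_1,\dots,\pm e_m\})\le\tau$. Therefore
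\begin{equation}\label{split}
M\le\liminf_n\sum_{j=0}^mE_j(f_n)+\epsilon .
\end{equation}

We next show that each point uses essentially one of the sets $U_j$. Let
$$
\delta(\eta)=\sup_L\ \max_{i\ne j}\ \min\{\gamma_L(U_i),\gamma_L(U_j)\},
$$
with $\delta(\eta)=0$ if $m=0$. Then $\delta(\eta)\to0$ as $\eta\to0$. Otherwise there are $\eta_k\to0$, matrices $L_k$, and fixed indices $i\ne j$ with $j\ge1$, for which both measures stay away from $0$. A weak limit of $\gamma_{L_k}$ then charges $\{\pm e_j\}$. By Lemma \ref{lim} it equals $\frac12(\delta_{e_j}+\delta_{-e_j})$. Thus $\gamma_{L_k}(K(e_j,\tau))\to1$, which is impossible because $U_i$ is disjoint from $K(e_j,\tau)$.

For fixed $n$, let $\Omega_j$ be the set of $y$ for which $j$ is the first index maximizing $T_jf_n(y)$. Put $F_j=f_n\one_{\Omega_j}$, so that $\sum_j\|F_j\|_p^p=1$. If $y\notin\Omega_j$, then $T_jf_n(y)\le T_if_n(y)$ for some $i\ne j$. Apply \eqref{dir} to $U_i$ and $U_j$ with the same $L$. It follows that $(T_jf_n)^q\le C\delta(\eta)D_{f_n}$ almost everywhere outside $\Omega_j$. By Lemma \ref{area},
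\begin{equation}\label{orth}
E_j(f_n)\le E_j(F_j)+2\int_{\Omega_j^c}f_n\,T_jf_n\le E_j(F_j)+C\delta(\eta)^{1/q}.
\end{equation}

Let $j\ge1$. For $s\in[0,1]$ set $A_s=\{x:\lfloor x\cdot e_j+s\rfloor\text{ is even}\}$. If $x-y\in U_j$, then exactly one of $x,y$ lies in $A_s$ for a set of $s$ of measure $|(x-y)\cdot e_j|\ge1-\eta^2/2$. Averaging \eqref{two} over $s$ gives
\begin{equation}\label{slab}
(1-\eta^2/2)\,E_j(F_j)\le2^{-\kappa}N\|F_j\|_p^2 .
\end{equation}

For $j=0$, observe that the compact set $U_0$ is disjoint from $Z-Z$. So $Z$ has an open neighborhood $A$, independent of $n$, with $(A-A)\cap U_0=\emptyset$. Pairs in $A\times A$ do not contribute to $E_0$, and $\limsup\pi_n(A^c\times A^c)\le\pi(A^c\times A^c)<\epsilon$. Hence, for large $n$, \eqref{two} gives
\begin{equation}\label{star}
E_0(F_0)\le2^{-\kappa}N\|F_0\|_p^2+\epsilon .
\end{equation}

Since $p<2$, we have $\sum_j\|F_j\|_p^2\le1$. Combining \eqref{split}--\eqref{star}, we obtain
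$$
M\le\frac{2^{-\kappa}N}{1-\eta^2/2}+C(m+1)\delta(\eta)^{1/q}+2\epsilon .
$$
Let $\eta\to0$, and then $\epsilon\to0$.
\end{proof}

By Lemmas \ref{area} and \ref{level}, the assumption $f=0$ forces $M\le2^{-\kappa}\Lambda$, that is,
\begin{equation}\label{bad}
2|S^d|\,M^{1/\kappa}\le1 .
\end{equation}
Now test \eqref{main} with $g=e^{-t|x|^2}$. We have
$$
E(g)=\Big(\frac{\pi}{2t}\Big)^{d/2}e^{-t/2},\qquad \|g\|_p^2=\Big(\frac{\pi}{pt}\Big)^{d/p}.
$$
The choice $t=d\kappa$ yields
$$
M^{1/\kappa}\ge\Big(\frac p2\Big)^{d^2/(d-1)}\Big(\frac{2d\kappa}{\pi e}\Big)^{d/2}.
$$
The classical bound $\Gamma(x+\frac12)\le\sqrt{2\pi}\,(x/e)^x$ gives $|S^d|\ge\sqrt2\,(2\pi e/d)^{d/2}$. Since $\kappa p^2=1-d^{-2}$, two applications of Bernoulli's inequality show that
\begin{align*}
2|S^d|\,M^{1/\kappa}&\ge2\sqrt2\,\Big(1-\frac1{d^2}\Big)^{d/2}\Big(1-\frac{d-1}{2d}\Big)^{d/(d-1)}\\
&\ge\sqrt2\,\Big(1-\frac1{2d}\Big)\ge\frac{3\sqrt2}4>1 .
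\end{align*}
Thus $M>2^{-\kappa}\Lambda$ in every dimension, which contradicts \eqref{bad}. Hence $f\ne0$ and $f_n\to f$ in $L^p$. Together with Lemma \ref{area} and the obvious bound $M\le N$, this also proves the inequalities in the theorem.

\medskip
It remains to prove regularity; compare Christ and Xue \cite{CX} for the paraboloid. Any maximizer $f\in O$ solves \eqref{EL}. So $u=f^{1/d}\in L^q$ satisfies $Mu=T(u^d)$. For $v_z=u(\cdot+z)-u$ we have
$$
Mv_z=T(c_zv_z),\qquad c_z=\sum_{k=0}^{d-1}u(\cdot+z)^ku^{d-1-k},
$$
and $c_z\to d\,u^{d-1}$ in $L^{1/\kappa}$ as $z\to0$. Choose $\beta\in C_c^\infty$ with $N\|c_z-\beta\|_{1/\kappa}\le M/4$ for small $z$. Then choose $\rho$ so that $v\mapsto(\sigma-\sigma_\rho)*(\beta v)$ has norm at most $M/4$ on $L^q$. Since $1/p=\kappa+1/q$, we obtain
$$
\frac M2\|v_z\|_q\le\|\sigma_\rho*(\beta v_z)\|_q=O(|z|).
$$
The last estimate follows by moving the translation onto the smooth, compactly supported kernel $\sigma_\rho(x-x')\beta(x')$. Thus $u\in W^{1,d+1}(\R^d)$, so $u$ is bounded and continuous.

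In particular $u^d\in L^2$. The operator $T$ maps $H^s$ to $H^{s+(d-1)/2}$, and $H^s\cap L^\infty$ is an algebra for $s\ge 0$. By iteration $u$ is smooth. Finally, if $u(y)=0$, the equation shows that $u$ vanishes on the unit sphere about $y$. Any two points of $\R^d$ are joined by a chain of unit steps, so $u$ would vanish identically. Hence $f=u^d>0$, and Theorem \ref{th} is proved.

\begin{remark}
The factor $2^{-\kappa}$ in \eqref{two} arises because one function has to supply the mass of both interacting parts. There is no such loss for $\int g\,Tf$ when $f$ and $g$ are normalized separately, so the argument does not decide question (II). It also does not give the exact value of $M$, or show that the maximizers are radial or unique up to translation.
\end{remark}

\end{document}
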